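\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\qed}{\hfill $\blacksquare$ \bigskip}
\newcommand{\bew}{\noindent{\em Proof }}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{A direct computation of the universal group of a model set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kellendonk and Lawson proved that, under suitable connectivity
assumptions, the universal group of the point-set semigroup of a model set
is the lattice of its cut-and-projection scheme. We give a short,
self-contained proof, under slightly weaker assumptions. A relation in the
lattice is read as a closed polygon in the internal space. Deforming the
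polygon does not change the element of the universal group which it
represents, and pointwise addition of paths deforms it to a point.
\end{abstract}

\section{Introduction}

Our subject is a group attached to a mathematical model of a quasicrystal.
The finite patterns of a point-set $\D\subseteq\RR^d$, marked at two
points and taken up to translation, can be multiplied by overlapping them.
They form an inverse semigroup $\Gamma(\D)$, which has a universal group
$G_\D$. This group maps onto the subgroup $H_\D$ of $\RR^d$ generated by
$\D-\D$. It can be larger than $H_\D$, and need not be abelian, because its
relations come only from triples of points which actually occur in $\D$.

The main theorem of Kellendonk and Lawson \cite[Theorem~3.4.5]{KL} computes
$G_\D$ for a large class of model sets, and shows that for these it agrees
with $H_\D$. Their proof first identifies the quotient of $\Gamma(\D)$ by
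the empire congruence with a second semigroup, built from the acceptance
domain. It then describes the universal group of that semigroup through a
partial action, compares the groups of four such actions, and appeals to
Macbeath's theorem on presentations of transformation groups
\cite{Macbeath}. The proofs of Macbeath's theorem known to us require in
turn the construction of a covering space or of an auxiliary complex; see
\cite[I.3, Appendix]{Serre}, \cite[Theorem~I.8.10]{BH} and
\cite[Section~1.1]{Bux}.

We need none of these constructions, and we use no result beyond elementary
point-set topology. The saving comes from the fact that the internal space
is itself a group, so that paths in it can be added. Given a word whose
letters sum to zero, we let all the letters grow from zero at the same
time. Their sum traces out a loop, and finitely many slices of a
contraction of this loop close the growing word up into a polygon. A single
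telescoping product shows that the value of the word cannot change along
the way.

The ingredients have precedents. Lemma~\ref{differences} is contained in
\cite[Sections~2.2 and~3.1]{KL}, and our way of using density to find
generators follows \cite[Section~2.4]{KL}. Lemma~\ref{constant} is a
version, for a dense subgroup, of the principle that nearby chains are
homotopic in the discrete homotopy theory of Berestovskii, Plaut and
Wilkins \cite{BP,PW}, where sampling a continuous homotopy is also a
standard device. Proposition~\ref{relations} takes the place of Macbeath's
theorem and is in substance a special case of it. It is also a relative of
Schreier's monodromy principle, for which see
\cite[Proposition~C.2.1]{GN}. What we contribute is its proof by a single
path of polygons, and the direct passage from $\Gamma(\D)$ to that
statement.

Section~2 gives the definitions and the one relation we need.
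Section~3 proves the main result, Theorem~\ref{main}.

\section{Background}

\subsection{Point-set semigroups and universal groups}

Let $\D\subseteq\RR^d$. Consider triples $(p,P,q)$ with $P\subseteq\D$
finite and $p,q\in P$. Identify two of them when one is a translate of the
other, and write $[p,P,q]$ for the resulting class. These classes form the
{\em point-set semigroup} $\Gamma(\D)$ under the partial product
$$[p,P,q]\,[q,Q,r]=[p,P\cup Q,r],$$
which is defined exactly when the two factors have representatives of the
form shown. Its {\em universal group} $G_\D$ has a generator $\tau(a)$ for
each $a\in\Gamma(\D)$, and a relation $\tau(a)\tau(b)=\tau(ab)$ for each
product $ab$ which is defined.

\subsection{Model sets}

We work in the setting of \cite[Section~3.4]{KL}. The data are a locally
compact abelian group $H$, written additively, a cocompact subgroup
$\Lambda$ of $\RR^d\times H$, and a non-empty bounded set $K\subseteq H$,
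the {\em acceptance domain}. With $\pi$ and $\pi'$ the projections of
$\RR^d\times H$ onto its two factors, the {\em model set} is
$$\D=\{\pi(\lambda)\colon \lambda\in\Lambda,\ \pi'(\lambda)\in K\}.$$
It is assumed that (i) $\pi$ and (ii) $\pi'$ are injective on $\Lambda$,
that (iii) $G=\pi'(\Lambda)$ is dense in $H$, and that (iv) $K$ is the
closure of its interior. By (i) and (ii), the rule
$\pi(\lambda)^*=\pi'(\lambda)$ is an isomorphism from $\pi(\Lambda)$ to
$G$. It carries $\D$ onto
$$X=K\cap G.$$

\begin{lemma}\label{differences}
The group $G_\D$ is generated by elements $\gen{g}$, indexed by
$g\in X-X$, such that
\begin{equation}\label{rule}
\gen{y-x}\gen{z-y}=\gen{z-x}
\end{equation}
whenever $x,y,z$ lie in a common translate of $X$. There is a homomorphism
$\varphi\colon G_\D\to G$ with $\varphi\gen{g}=g$ for all $g\in X-X$.
\end{lemma}
\bew\ The class $[p,P,p]$ is idempotent, so $\tau[p,P,p]=1$. Since
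$[p,P,q]=[p,P,p]\,[p,\{p,q\},q]$, we get
$\tau[p,P,q]=\tau[p,\{p,q\},q]$. This element depends only on $q-p$, and we
call it $\gen{q^*-p^*}$. Applying $\tau$ to
$$[p,\{p,q\},q]\,[q,\{q,r\},r]=[p,\{p,q,r\},r]$$
gives (\ref{rule}) for $x,y,z\in X$, and translating $x,y,z$ does not
affect (\ref{rule}). Finally, $\tau[p,P,q]\mapsto(q-p)^*$ respects the
defining relations of $G_\D$, and so defines $\varphi$.\qed

Taking $x=y=z$ and then $x=z$ in (\ref{rule}) gives $\gen{0}=1$ and
$\gen{-g}=\gen{g}^{-1}$.

\section{The universal group of a model set}

Our aim is to show that $\varphi$ is bijective. Throughout this section we
assume the following.
\begin{itemize}
\item $H$ is connected and simply connected.
\item $V$ is an open subset of $H$ for which $S=V-V$ is path-connected.
\item $0\in V\subseteq K\subseteq V+S$.
\end{itemize}
The set $S$ is open, symmetric, and contains $V$. For $a,b\in H$ we have
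\begin{equation}\label{edge}
b-a\in S\quad\Longleftrightarrow\quad
a,b\in V+g\ \mbox{ for some } g\in G.
\end{equation}
Indeed, the left side says that the open set $(a-V)\cap(b-V)$ is non-empty,
and the right side says that it meets the dense set $G$. In particular
$S\cap G\subseteq X-X$, so $\gen{s}$ is defined for every $s\in S\cap G$.

\subsection{Generators}

\begin{lemma}\label{generators}
Every element of $G_\D$ is a product of elements $\gen{s}$ with
$s\in S\cap G$, and $\varphi$ is surjective.
\end{lemma}
\bew\ As $0\in X$, rule (\ref{rule}) gives
$\gen{y-x}=\gen{x}^{-1}\gen{y}$ for $x,y\in X$. So the elements $\gen{x}$
with $x\in X$ generate $G_\D$. For such an $x$ the open set $V\cap(x-S)$ is
non-empty, because $x\in V+S$, and hence contains some $v\in G$. Then
$\gen{x}=\gen{v}\gen{x-v}$ by (\ref{rule}), with $v,\,x-v\in S\cap G$.
Since $S$ is symmetric, the first assertion follows.

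The image $B$ of $\varphi$ contains $V\cap G$, so its closure is a subgroup
containing $V$. This subgroup is open and closed, hence equal to $H$. For
$g\in G$ we can therefore choose $b\in B\cap(g-V)$. Then
$g-b\in V\cap G\subseteq B$, and so $g\in B$.\qed

\subsection{Relations}

A {\em polygon} with $m$ edges is a tuple $c=(c_0,\dots,c_m)\in H^{m+1}$
such that $c_0=c_m=0$ and every {\em edge} $c_i-c_{i-1}$ lies in $S$. Let
$\Omega_m$ be the space of these polygons. We call $c$ a {\em $G$-polygon}
if all the $c_i$ lie in $G$, and in that case we put
$$w(c)=\gen{c_1-c_0}\gen{c_2-c_1}\cdots\gen{c_m-c_{m-1}}\in G_\D.$$
The $G$-polygons are dense in $\Omega_m$, because $\Omega_m$ is open in
$\{0\}\times H^{m-1}\times\{0\}$.

\begin{lemma}\label{constant}
The function $w$ extends to a locally constant function on $\Omega_m$.
Hence it has the same value on any two $G$-polygons joined by a path in
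$\Omega_m$.
\end{lemma}
\bew\ For $g=(g_1,\dots,g_m)\in G^m$ put
$$N_g=\{c\in\Omega_m\colon c_{i-1},c_i\in V+g_i
\mbox{ for } 1\leq i\leq m\}.$$
These sets are open in $\Omega_m$, and they cover it by (\ref{edge}). Let
$a$ and $b$ be $G$-polygons in $N_g$, and write $e_i=\gen{b_i-a_i}$. The
four points $a_{i-1},a_i,b_{i-1},b_i$ lie in $X+g_i$, so (\ref{rule}) gives
$$\gen{a_i-a_{i-1}}\,e_i=\gen{b_i-a_{i-1}}=e_{i-1}\,\gen{b_i-b_{i-1}}.$$
Using this for $i=m,\dots,1$ in turn, we obtain $w(a)\,e_m=e_0\,w(b)$. But
$e_0=e_m=1$, so $w(a)=w(b)$.

Thus $w$ takes just one value on the $G$-polygons of a non-empty $N_g$.
Assign that value to the whole of $N_g$. The assignments are consistent,
since by density two of these sets which meet have a $G$-polygon in
common.\qed

\begin{proposition}\label{relations}
If $s_1,\dots,s_m\in S\cap G$ and $s_1+\dots+s_m=0$, then
$\gen{s_1}\cdots\gen{s_m}=1$.
\end{proposition}
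\bew\ Choose paths $\sigma_i\colon[0,1]\to S$ from $0$ to $s_i$, and put
$$c_0(t)=0,\qquad c_i(t)=\sigma_1(t)+\dots+\sigma_i(t)
\quad(1\leq i\leq m).$$
Then $c_m$ is a loop at $0$. As $H$ is simply connected, there is a
continuous map $F\colon[0,1]^2\to H$ with
$$F(t,0)=c_m(t),\qquad F(t,1)=F(0,r)=F(1,r)=0.$$
Since $F$ is uniformly continuous and $S$ is a neighbourhood of $0$, there
is an $n$ such that $F(t,r')-F(t,r)\in S$ whenever $|r'-r|\leq 1/n$. Put
$$c_{m+j}(t)=F(t,j/n)\quad(1\leq j\leq n).$$
Then $c(t)=(c_0(t),\dots,c_{m+n}(t))$ is a path in $\Omega_{m+n}$. It starts
at the zero polygon, and it ends at the $G$-polygon with edges
$s_1,\dots,s_m,0,\dots,0$. By Lemma~\ref{constant},
$$\gen{s_1}\cdots\gen{s_m}=w(c(1))=w(c(0))=1,$$
as required.\qed

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\D$ be a model set with data $(K,G,H)$ satisfying {\rm (i)--(iv)},
where $H$ is connected and simply connected. Let $V\subseteq H$ be open,
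and suppose that one of the following holds.
\begin{description}
\item[{\rm (a)}] $V$ is path-connected and
$0\in V\subseteq K\subseteq V+V$.
\item[{\rm (b)}] $V-V$ is path-connected and
$0\in V\subseteq K\subseteq V+V-V$.
\end{description}
Then $\varphi\colon G_\D\to G$ is an isomorphism.
\end{theorem}
\bew\ Condition (a) implies (b), because $V-V$ is a continuous image of
$V\times V$ and $0\in V$. So the assumptions of this section hold. By
Lemma~\ref{generators}, $\varphi$ is surjective, and any element of its
kernel has the form $\gen{s_1}\cdots\gen{s_m}$ with $s_i\in S\cap G$.
Applying $\varphi$ gives $s_1+\dots+s_m=0$, so this element is trivial by
Proposition~\ref{relations}.\qed

Case (a) is Theorem~3.4.5 of \cite{KL}, where the set $V+V$ is written
multiplicatively as $\bigcup_{s\in V}sV$. The image of $\varphi$ is
$(H_\D)^*$, so we also obtain $G_\D\cong H_\D=\pi(\Lambda)$.\\

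\noindent
{\bf Remark} Theorem~2.4.7 of \cite{KL}, from which case (a) is deduced
there, has $V-V$ in place of $V+V$. Case (b) covers both conditions. Our
proof makes no use of (iv), of the boundedness of $K$, of the local
compactness of $H$, or of the cocompactness of $\Lambda$.\\

\noindent
{\bf Example} Case (b) is strictly more general than case (a). Take
$H=\RR$, $K=[-1,1]\cup[2,4]$, and let $V$ be the interior of $K$. Then
$V-V=(-5,5)$ is path-connected and contains $K$, so $G_\D\cong G$. On the
other hand, a path-connected open set $W$ with $0\in W\subseteq K$ lies in
$(-1,1)$, so neither $W+W$ nor $W-W$ contains $K$.

\end{document}
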